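\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem*{main}{Main Theorem}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\bS}{\mathbb{S}}
\newcommand{\Df}{\mathrm{DIFF}}
\newcommand{\met}{\mathrm{MET}}
\newcommand{\round}{\mathrm{MET}^{\mathrm{round}}}
\newcommand{\mc}{\mathcal}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Rc}{Rc}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{A Short Proof that $1/4$-Pinched Sphere Bundles are Linear}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Farrell, Gang, Knopf, and Ontaneda showed that a smooth $\bS^n$-bundle with a
fiberwise $1/4$-pinched metric has a reduction of its structure group to
$\mathrm O(n+1)$. We give a short proof, valid over any base. Gauge fixing and
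linearization are replaced by one application of the scalar maximum principle
to the trace-free Ricci tensor.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction and statement of the result}

A fiber bundle with fiber $\bS^n$ is \emph{smooth} if its structure group is
the diffeomorphism group $\Df(\bS^n)$, with the smooth topology. A Riemannian
metric is \emph{$1/4$-pinched} if its sectional curvatures lie in $(1/4,1]$.
This note gives a short proof of the following theorem, which Farrell, Gang,
Knopf, and Ontaneda \cite{FGKO} proved for locally compact $X$.

\begin{main}
Let $n\geq3$, and let $E\to X$ be a smooth $\bS^n$-bundle over a topological
space $X$. If $E$ carries a fiberwise $1/4$-pinched metric, then $E$ is
equivalent to an $\bS^n$-bundle with structure group $\mathrm O(n+1)$.
\end{main}

In other words, $E$ is the unit sphere bundle of a Euclidean vector bundle.
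See \cite{FGKO} for the resulting examples of bundles that carry no such metric.

As in \cite{FGKO}, we make each fiber round by normalized Ricci flow
(\textsc{nrf}), and then choose bundle charts that are isometries on the fibers.
The flow converges on each fiber by theorems of Hamilton \cite{H82} and of
Brendle and Schoen \cite{BS}. The difficulty is to show that the limit metric
itself, and not only its isometry class, varies continuously from fiber to fiber.

In \cite{FGKO} this is done with the Ricci--DeTurck flow. Its linearization at a
round metric has $n+1$ unstable directions. These are removed by a sequence of
diffeomorphisms, which are found by the implicit function theorem and shown to
converge by Sobolev estimates and a bootstrap argument. The later work
\cite{CGGK} on bundles of spherical space forms quotes the outcome of that
analysis. In dimension three, see also the work of Bamler and Kleiner \cite{BK}.

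As Knopf \cite{K09} pointed out, the unstable directions are produced by the
gauge. We never meet them, because we estimate the velocity of \textsc{nrf}
directly. Near a round metric, the trace-free Ricci tensor decays exponentially
by the maximum principle, and it controls the velocity by the Bianchi identity.
So a solution that starts near a round metric has a short trajectory, and its
limit is near that metric too.

\begin{remark}
The reduction in Part~\ref{Topology} is that of \cite{FGKO}; we include proofs,
and use no result of that paper. The tools in Part~\ref{Analysis} are classical.
Passing from curvature decay to smooth convergence by interpolation and
integration in time is the method of Hamilton \cite[\S\S12, 17]{H82}.
Convergence of \textsc{nrf} from almost round or almost Einstein data goes back
to Huisken \cite{Hu85} and Ye \cite{Ye}, among others. First-exit-time
arguments are common in stability proofs, for example in \cite{HM}. Combining
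stability of a fixed point with finite-time continuous dependence is the
``convergence stability'' principle of Bahuaud, Guenther, and Isenberg
\cite{BGI}. Our contribution is the short argument assembled from these ideas.
\end{remark}

\part{Topology}\label{Topology}

\section{Notation and conventions}

Throughout, $n\geq3$. We give the space $\met$ of Riemannian metrics on $\bS^n$
the smooth topology. A metric is \emph{round} if it has constant sectional
curvature $1$. The round metrics form the subspace $\round$, and $\sigma$ is the
standard one.

An atlas of a smooth bundle $E\to X$ consists of an open cover $\{U_i\}$ of $X$
and local trivializations over the $U_i$. We write these as families of
diffeomorphisms $\alpha_{i,x}\colon E_x\to\bS^n$, $x\in U_i$. The transition maps
$x\mapsto\alpha_{j,x}\circ\alpha_{i,x}^{-1}\in\Df(\bS^n)$ are continuous.
Composing each chart with a continuous map $U_i\to\Df(\bS^n)$ gives an atlas of an
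equivalent bundle. A \emph{fiberwise metric} assigns a metric $g_x$ to each fiber
$E_x$ so that every map $x\mapsto(\alpha_{i,x})_*g_x\in\met$ is continuous.

We write $R$ for the scalar curvature of a metric $g$, and $r$ for the average
of $R$. The equation of \textsc{nrf} is
\begin{equation}\label{NRF}
\partial_tg=V(g):=-2\Rc+\frac2n\,r\,g.
\end{equation}
Its solutions are determined by their initial data, so the flow commutes with
diffeomorphisms. It preserves volume and fixes every round metric.

\section{Round metrics and limits of the flow}

The first ingredient is Lemma~1 of \cite{FGKO}.

\begin{lemma}\label{Section}
One can choose isometries $\phi_g\colon(\bS^n,\sigma)\to(\bS^n,g)$, for
$g\in\round$, so that $g\mapsto\phi_g\in\Df(\bS^n)$ is continuous.
\end{lemma}

\begin{proof}
Fix $p\in\bS^n$. Applying Gram--Schmidt to a fixed $\sigma$-orthonormal basis
gives linear isometries $A_g\colon(T_p\bS^n,\sigma)\to(T_p\bS^n,g)$ that are
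continuous in $g$. By the Killing--Hopf theorem, there is a unique isometry
$\phi_g$ with $\phi_g(p)=p$ and $d\phi_g|_p=A_g$. For any $q\in\bS^n$,
\[
\phi_g=\exp^g_{\phi_g(q)}\circ\,d\phi_g|_q\circ(\exp^\sigma_q)^{-1}
\qquad\text{on }\bS^n\setminus\{-q\}.
\]
By the dependence of solutions of \textsc{ode} on their coefficients, $\exp^g$ is
continuous in $g$, in $C^\infty$ on compact sets. So if the $1$-jet of $\phi_g$
at $q$ is continuous in $g$, then $\phi_g$ is continuous in $g$, in $C^\infty$ on
compact subsets of $\bS^n\setminus\{-q\}$. Apply this first with $q=p$, and then
with some $q\neq\pm p$. The two punctured spheres cover $\bS^n$.
\end{proof}

Let $\mc A\subset\met$ be the set of metrics $g$ from which \textsc{nrf} exists
for all time and converges smoothly to a round metric. We denote that limit by
$g^\bullet$. We use the following theorem about a single metric.

\begin{itemize}
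\item[(A)] (Hamilton \cite{H82} for $n=3$; Brendle--Schoen \cite[Theorem~3]{BS}
for $n\geq4$.) If a metric on $\bS^n$ is a constant multiple of a $1/4$-pinched
metric, then \textsc{nrf} starting there exists for all time and converges
smoothly to a metric of constant positive curvature.
\end{itemize}

Since volume is preserved, such a metric lies in $\mc A$ if its volume equals
$\Vol(\sigma)$. Statement (A) says nothing about how the limit depends on the
initial metric. That is the content of the next result, proved in
Part~\ref{Analysis}.

\begin{theorem}\label{Continuous}
The map $\mc A\to\round$, $g\mapsto g^\bullet$, is continuous.
\end{theorem}

\section{Proof of the Main Theorem}

\begin{proof}
Let $\{g_x\}$ be a fiberwise $1/4$-pinched metric. Multiply each $g_x$ by
$(\Vol(\sigma)/\Vol(g_x))^{2/n}$, which is continuous in $x$. By (A),
\textsc{nrf} on $E_x$ now converges to a metric $g_x^\bullet$ of curvature $1$.
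Because the flow commutes with diffeomorphisms,
\[
h_{i,x}:=(\alpha_{i,x})_*g_x^\bullet=\big((\alpha_{i,x})_*g_x\big)^\bullet,
\]
and this is continuous in $x\in U_i$ by Theorem~\ref{Continuous}. By
Lemma~\ref{Section}, the charts
\[
\beta_{i,x}:=\phi_{h_{i,x}}^{-1}\circ\alpha_{i,x}
\]
define an equivalent bundle. Each $\beta_{i,x}$ is an isometry from
$(E_x,g_x^\bullet)$ to $(\bS^n,\sigma)$. Hence the transition maps
$\beta_{j,x}\circ\beta_{i,x}^{-1}$ take values in $\mathrm O(n+1)$.
\end{proof}

\part{Analysis}\label{Analysis}

\section{Plan of the argument}

We need two textbook properties of \textsc{nrf} on a closed manifold. Both
concern bounded time intervals only.

\begin{itemize}
\item[(B)] (Continuous dependence; see \cite[Theorem~A]{BGI}.) If the solution
starting at $g_0$ exists on $[0,T]$, then so does the solution starting at any
$g_0'$ near $g_0$. As $g_0'\to g_0$ smoothly, $g'(t)\to g(t)$ smoothly, uniformly
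in $t\in[0,T]$.
\item[(C)] (Shi's estimates \cite{Shi}; see \cite[Theorem~7.1]{CK}.) If
$|\Rm|\leq K$ during $[t-1,t]$, then $|\nabla^j\Rm|\leq C(n,j,K)$ at time $t$,
for every $j\geq0$.
\end{itemize}

The references treat solutions $\tilde g(\tau)$ of the unnormalized flow. One
passes to \textsc{nrf} by setting $g(t)=\lambda\tilde g(\tau)$, where
$\lambda=(\Vol\tilde g(0)/\Vol\tilde g(\tau))^{2/n}$ and $dt=\lambda\,d\tau$.
This substitution is continuous in $\tilde g$, which gives (B). Also
$\frac{d}{dt}\log\lambda=2r/n$, so $\lambda$ changes by a bounded factor on a unit
time interval with $|\Rm|\leq K$, which gives (C).

Fix a round metric $\hat g$, with connection $\hat\nabla$, and put
\[
\|h\|_k:=\sum_{j=0}^k\sup|\hat\nabla^jh|_{\hat g}.
\]
These norms define the smooth topology. Norms and derivatives without a hat
refer to the metric $g$ under discussion. We will show that $\hat g$ is stable in
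the sense of Lyapunov, with no modification by diffeomorphisms.

\begin{theorem}\label{Stable}
For every $k\geq2$ and $\eta>0$, there is an open neighborhood $\mc U$ of
$\hat g$ in $\met$ such that each solution of \textsc{nrf} with $g(0)\in\mc U$
satisfies $\|g(t)-\hat g\|_k<\eta$ for as long as it exists.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{Continuous}, assuming Theorem~\ref{Stable}]
Let $g\in\mc A$, and take $\hat g=g^\bullet$. Given $k$ and $\eta$, let $\mc U$ be
as in Theorem~\ref{Stable}, and choose $T$ with $g(T)\in\mc U$. By (B),
$g'(T)\in\mc U$ for all $g'\in\mc A$ near $g$. Then $\|g'(t)-g^\bullet\|_k<\eta$
for all $t\geq T$, and so $\|(g')^\bullet-g^\bullet\|_k\leq\eta$.
\end{proof}

\section{Stability of round metrics}

Let $Z:=\Rc-\frac1nRg$ be the trace-free Ricci tensor. Theorem~\ref{Stable}
follows from two estimates, proved in Sections~\ref{sec:Decay}
and~\ref{sec:Speed}. The first says that $Z$ decays. The second, which concerns
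a single metric, says that $Z$ controls the velocity $V$ in \eqref{NRF}.

\begin{lemma}\label{Decay}
There is $\eta_0\in(0,\frac12]$ such that, if a solution of \textsc{nrf}
satisfies $\|g(t)-\hat g\|_2\leq\eta_0$ on $[0,T]$, then
$\sup|Z(t)|\leq e^{-t}\sup|Z(0)|$ on $[0,T]$.
\end{lemma}

\begin{lemma}\label{Speed}
Let $k\geq2$ and $\theta=2^{-k}$. If $\|g-\hat g\|_k\leq\frac12$ and
$|\nabla^j\Rm|\leq K$ for $0\leq j\leq k+1$, then
\[
\|V(g)\|_k\leq C\big(\sup|Z|\big)^\theta,\qquad C=C(n,k,K).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{Stable}]
We may assume $\eta\leq\eta_0$. Suppose that a solution satisfies
$\|g(t)-\hat g\|_k\leq\eta$ on $[0,T]$, with $T\geq1$, and let
$\delta=\sup|Z(0)|$. Since $k\geq2$, the curvature on $[0,T]$ is bounded by a
constant depending only on $n$. By (C), Lemma~\ref{Speed} applies at each
$t\in[1,T]$, with $K=K(n,k)$. Together with Lemma~\ref{Decay}, it gives
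\begin{equation}\label{Length}
\|g(T)-g(1)\|_k\leq\int_1^TC\big(\delta e^{-t}\big)^\theta\,dt
\leq\frac{C}{\theta}\,\delta^\theta,
\end{equation}
where $C$ depends only on $n$ and $k$.

The metric $\hat g$ is stationary and has $Z=0$. So by (B), it has an open
neighborhood $\mc U$ such that every solution starting in $\mc U$ satisfies
\[
\|g(t)-\hat g\|_k<\frac\eta2\quad\text{for }0\leq t\leq1,
\qquad\text{and}\qquad\frac C\theta\,\delta^\theta<\frac\eta2.
\]
Suppose that $\|g(T)-\hat g\|_k=\eta$ at some first time $T$. Then $T>1$, and
\eqref{Length} gives $\|g(T)-\hat g\|_k<\eta/2+\eta/2$, a contradiction.
\end{proof}

\section{Decay of the trace-free Ricci tensor}\label{sec:Decay}

\begin{proof}[Proof of Lemma~\ref{Decay}]
Define a symmetric bilinear form on symmetric $2$-tensors by
$\Rm(S,S')=R_{ikjl}S^{ij}S'^{kl}$, with the sign for which
$\Rm(g,S)=\langle\Rc,S\rangle$. Along \textsc{nrf}, Hamilton's evolution
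equations \cite[\S7]{H82} read
\[
(\partial_t-\Delta)\Rc_{ij}=2R_{ikjl}\Rc^{kl}-2\Rc_{ik}\Rc^k_j,\qquad
(\partial_t-\Delta)R=2|\Rc|^2-\tfrac2nrR.
\]
Since $\partial_tg^{ij}=2\Rc^{ij}-\frac2nrg^{ij}$, they give
\begin{align*}
(\partial_t-\Delta)|\Rc|^2&=-2|\nabla\Rc|^2+4\Rm(\Rc,\Rc)-\tfrac4nr|\Rc|^2,\\
(\partial_t-\Delta)R^2&=-2|\nabla R|^2+4R|\Rc|^2-\tfrac4nrR^2.
\end{align*}
Now $|Z|^2=|\Rc|^2-\frac1nR^2$ and
$|\nabla Z|^2=|\nabla\Rc|^2-\frac1n|\nabla R|^2$, while
\[
\Rm(\Rc,\Rc)-\tfrac1nR|\Rc|^2=\Rm(Z,\Rc)=\Rm(Z,Z)+\tfrac1nR|Z|^2.
\]
Therefore
\begin{equation}\label{Evolution}
(\partial_t-\Delta)|Z|^2=-2|\nabla Z|^2+4\Rm(Z,Z)+\tfrac4n(R-r)|Z|^2.
\end{equation}

For a round metric, $R=r$ and $R_{ikjl}=g_{ij}g_{kl}-g_{il}g_{kj}$, so that
$\Rm(S,S)=-|S|^2$ for every trace-free $S$. Curvature is continuous in the $C^2$
norm of the metric. So we can choose $\eta_0\in(0,\frac12]$ such that
$\|g-\hat g\|_2\leq\eta_0$ implies
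\[
4\Rm(S,S)+\tfrac4n(R-r)|S|^2\leq-2|S|^2
\]
for all $g$-trace-free $S$. Then \eqref{Evolution} gives
$(\partial_t-\Delta)|Z|^2\leq-2|Z|^2$ on $[0,T]$, and the maximum principle
proves the lemma.
\end{proof}

\section{Estimate for the velocity}\label{sec:Speed}

\begin{proof}[Proof of Lemma~\ref{Speed}]
Here $C$ denotes constants depending only on $n$, $k$, and $K$. Put
$m_j=\sup|\nabla^jZ|$, so that $m_j\leq C$ for $j\leq k+1$. We start with
Landau's interpolation argument. Follow the geodesic with unit initial velocity
$v$, and regard $\nabla^jZ$ along it as a vector-valued function by parallel
transport. Taylor's formula gives
\[
s\,|\nabla_v\nabla^jZ|\leq2m_j+\tfrac12s^2m_{j+2}\qquad\text{for all }s>0.
\]
Letting $s\to m_j^{1/2}$, we get $m_{j+1}\leq Cm_j^{1/2}$ for $j\leq k-1$.
By induction, and because $m_0\leq C$,
\[
m_j\leq Cm_0^{2^{-j}}\leq Cm_0^\theta\qquad(0\leq j\leq k).
\]

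Since $n\geq3$, the contracted Bianchi identity can be written
\[
\nabla R=\frac{2n}{n-2}\,\dv Z.
\]
Thus $|\nabla^jR|\leq Cm_0^\theta$ for $1\leq j\leq k$. From
$\frac12\hat g\leq g\leq\frac32\hat g$ we see that $g$ has diameter less than
$2\pi$. As $R$ takes the value $r$ somewhere,
$|R-r|\leq2\pi\sup|\nabla R|\leq Cm_0^\theta$. But
\[
V=-2Z-\tfrac2n(R-r)\,g,
\]
and so $|\nabla^jV|\leq Cm_0^\theta$ for $0\leq j\leq k$.

It remains to replace $\nabla$ by $\hat\nabla$. The tensor $\nabla-\hat\nabla$ is
a contraction of $g^{-1}$ with $\hat\nabla g$. Since $\|g-\hat g\|_k\leq\frac12$,
its $\hat\nabla$-derivatives of order at most $k-1$ are bounded by $C$. Hence
\[
|\hat\nabla^jV-\nabla^jV|_{\hat g}\leq C\sum_{i<j}|\hat\nabla^iV|_{\hat g}
\qquad(1\leq j\leq k),
\]
and induction on $j$ gives $\|V\|_k\leq Cm_0^\theta$.
\end{proof}

\end{document}
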